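\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\tria}{\mathcal{T}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\marked}{\mathcal{M}}
\newcommand{\midp}{\operatorname{mid}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Single-pass Mesh Refinement degenerates]{Single-pass Mesh Refinement degenerates for every initial Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{65N50, 65N30}
\keywords{bisection, longest edge refinement, shape regularity, maximum angle condition, AFEM}

\begin{abstract}
Many codes refine a simplicial mesh in a single pass: they enlarge the set of marked edges, bisect these edges in some order, and leave the new edges alone. We prove that in dimension $n\geq 3$ no routine of this kind preserves shape regularity, whatever the initial triangulation and whatever rule orders the edges. For the longest edge routine of Plaza and Carey, which is implemented in FEniCS, the shapes can deteriorate exponentially fast on every initial triangulation. On meshes of Kuhn cubes this also happens when elements are marked instead of edges.
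\end{abstract}

\maketitle

\section{Introduction}

The analysis of adaptive finite element methods rests on the shape regularity of all meshes that the refinement routine can produce, see \cite{CFPP14}. For the bisection of Maubach and Traxler \cite{Mau95,Tra97} this property is known, and Diening, Gehring, and Storn \cite{DGS} made the routine applicable to every initial triangulation. It needs tagged simplices and a recursive closure, which may bisect edges that were created in the same call.

A widely used alternative needs neither. It orders the edges of the current mesh, usually by length, adds some edges to the marked ones, and bisects these edges in the given order. Each simplex is then subdivided according to one of finitely many templates. We call such routines \emph{single-pass routines}. The best known one is the longest edge routine of Plaza and Carey \cite{PC00}, which is implemented in FEniCS \cite{LMW12}. In two dimensions single-pass routines work well: both the newest vertex bisection and Rivara's four-triangle refinement \cite{Riv84} can be run in this way and preserve shape regularity. In three dimensions the evidence for the routine of Plaza and Carey has been experimental \cite{PC00,PPS05}, and \cite{DGS} points out the lack of theory for longest edge schemes. The recent counterexample of Korotov \cite{Kor26} shows that repeated longest edge bisection can degenerate for special tetrahedra. It leaves open the possibility that good initial meshes are safe, or that a better order of the edges removes the problem.

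We show that for single-pass routines neither is the case. Our results are as follows.
\begin{itemize}
\item In every dimension $n\geq 3$, every single-pass routine loses shape regularity on every initial triangulation for a suitable sequence of marked edges, see Theorem~\ref{thm:main}. The order of the edges may depend on lengths, colors, generations, or the entire refinement history.
\item The number of calls needed to exceed a given shape bound does not depend on the routine or on the initial triangulation.
\item For $n=3$ the maximum angle condition fails as well.
\item If the edges are ordered by length, the deterioration is exponential for every initial triangulation and every way of breaking ties, see Theorem~\ref{thm:longest}.
\item On meshes of Kuhn cubes the routine of Plaza and Carey also degenerates exponentially with the usual marking of elements, see Theorem~\ref{thm:elements}.
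\end{itemize}
In particular, the recursion in the closure of \cite{Mau95,Ste08,DGS} cannot be replaced by a single pass with a cleverer order of the edges.

The proofs follow the height of one vertex over the opposite face. In a shape-regular family of tetrahedra, halving this height must cost three bisections on average. Most orders of the edges allow us to halve it in one or two. The remaining orders protect the vertex, but they can protect only one vertex per tetrahedron. We construct descendants with several differently tilted faces and use convexity to show that one of the unprotected heights is too small.

\section{Single-pass Refinement}

We write $[v_0,\dots,v_k]$ for the simplex with vertices $v_0,\dots,v_k$. All triangulations $\tria$ are finite conforming triangulations in $\mathbb{R}^n$, and $\edges(\tria)$ is the set of their edges. The triangles and tetrahedra of $\tria$ are the subsimplices of dimension two and three. For a simplex $T$ let $d(T)$ be the diameter of its inscribed ball and $D(T)$ the diameter of the smallest ball containing it, both taken in its affine hull. As in \cite{DGS} we measure shapes by
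\[
\gamma(T)\coloneqq D(T)/d(T)\qquad\text{and}\qquad \gamma(\tria)\coloneqq\max_{T\in\tria}\gamma(T).
\]
To \emph{bisect an edge} means to split all simplices that contain it at its midpoint. The result is conforming, and all other edges remain edges.

\begin{definition}[Single-pass routine]\label{def:single}
A \emph{single-pass routine} refines a triangulation $\tria$ by the following steps, which together form one \emph{call}.
\begin{enumerate}
\item It fixes a total order $\prec$ on $\edges(\tria)$, the \emph{ranking}. The ranking may depend on $\tria$ and on all previous calls.
\item It then receives a set $\marked\subset\edges(\tria)$ of marked edges and chooses a \emph{closure} $\overline{\marked}$ with
\begin{equation}\label{eq:closure}
\marked\subset\overline{\marked}\subset\{e\in\edges(\tria)\colon e\preceq e'\text{ for some }e'\in\marked\}.
\end{equation}
\item It bisects the edges in $\overline{\marked}$ one after the other in the order $\prec$.
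\end{enumerate}
The \emph{first edge} of a subsimplex is its smallest edge with respect to $\prec$.
\end{definition}

Condition \eqref{eq:closure} says that an edge can only force the bisection of edges that take precedence over it. The choice $\overline{\marked}=\marked$ is allowed.

\begin{definition}[Routine of Plaza and Carey]\label{def:PC}
A ranking is a \emph{longest edge ranking} if $|e|>|e'|$ implies $e\prec e'$. Ties may be broken in any way. The routine of Plaza and Carey \cite{PC00} uses such a ranking. Its closure is the smallest superset $\overline{\marked}$ of $\marked$ that contains the first edge of every triangle with an edge in $\overline{\marked}$. To \emph{mark an element} means to mark all its edges.
\end{definition}

This closure satisfies \eqref{eq:closure}. If all edges of a tetrahedron are marked, one obtains the eight-tetrahedra longest edge partition studied in \cite{PPS05}.

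\begin{remark}[Maubach's routine]
The routine in \cite{DGS} also orders the edges, namely by the generation of their midpoints, and an edge only forces the bisection of edges that precede it. It differs from Definition~\ref{def:single} in that the edges created during a call take part in this order at once.
\end{remark}

Our main result is the following.

\begin{theorem}[Degeneration]\label{thm:main}
Let $n\geq 3$. Consider any single-pass routine and any initial triangulation $\tria_0$.
\begin{enumerate}
\item\label{itm:main-shape} For each $\Gamma\geq 1$ there is a sequence of at most $45\,\Gamma^6$ calls that leads to a triangulation $\tria$ with $\gamma(\tria)>\Gamma$. Each call marks only edges of a single tetrahedron.
\item\label{itm:main-angle} If $n=3$, then for each $\alpha<\pi$ there is a finite sequence of calls that leads to a tetrahedron with a face angle or a dihedral angle larger than $\alpha$.
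\end{enumerate}
\end{theorem}

The theorem can be applied again to the triangulation that it produces. Hence there is one infinite sequence of calls with $\sup_\ell\gamma(\tria_\ell)=\infty$. Part~\ref{itm:main-angle} says that even the maximum angle condition of \cite{Kri92} is violated. For longest edge rankings the growth is much faster.

\begin{theorem}[Longest edge rankings]\label{thm:longest}
Let $n\geq 3$. Consider any single-pass routine with longest edge rankings and any initial triangulation $\tria_0$. There is a sequence of calls, each marking only edges of a single tetrahedron, such that the resulting triangulations satisfy
\[
\gamma(\tria_\ell)\geq 2^{\ell/10-3}\qquad\text{for all }\ell\in\mathbb{N}_0.
\]
\end{theorem}

These two results mark edges, as edge-based adaptive schemes do, cf.~\cite{DKS16}. Our last result concerns the marking of elements. A \emph{path simplex} with \emph{legs} $u_1,u_2,u_3$ is a translate of $[0,u_1,u_1+u_2,u_1+u_2+u_3]$ with pairwise orthogonal $u_j$. It is a Kuhn simplex if the legs have equal length.

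\begin{theorem}[Marked elements]\label{thm:elements}
Let $n=3$ and let $\tria_0$ contain a Kuhn simplex. There is a sequence of sets of marked elements such that the routine of Plaza and Carey produces triangulations with the following properties for all $k\in\mathbb{N}_0$.
\begin{enumerate}
\item $\tria_{6k}$ contains a path simplex whose legs have lengths in the ratio $1:1:2^{-k/2}$.
\item $\tria_{6k+4}$ contains a triangle with the angle $2\arctan\big(2^{(k+1)/2}\big)$.
\end{enumerate}
This holds for every way of breaking ties.
\end{theorem}

The next section proves Theorem~\ref{thm:main}\ref{itm:main-shape} and Theorem~\ref{thm:longest}. Theorem~\ref{thm:elements} is proved in Section~\ref{sec:kuhn}, and Theorem~\ref{thm:main}\ref{itm:main-angle} in the appendix.

\section{Theoretical Investigation of single-pass Routines}

Throughout this section we fix a single-pass routine and one tetrahedron of $\tria_0$, and we consider only descendants of this tetrahedron. They all lie in one three-dimensional affine space, which we identify with $\mathbb{R}^3$. Section~\ref{subsec:guard} describes the descendants that one call can produce and compares our setting with earlier work. Sections~\ref{subsec:main} and~\ref{subsec:longest} contain the proofs of the theorems.

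\subsection{Guarded vertices}\label{subsec:guard}
Let $v$ be a vertex of a tetrahedron $T$, let $\lambda_v$ be its barycentric coordinate, and let $h_v=1/|\nabla\lambda_v|$ be its height over the opposite face. When we single out $v$, we call it the \emph{apex} and the opposite face the \emph{base}. We define the \emph{normalized gradient}
\[
N(T,v)\coloneqq |T|^{1/3}\,\nabla\lambda_v .
\]
It is unchanged by translations and by dilations with a positive factor. We write $T\cong T'$ for tetrahedra related by such a map and use the same names for corresponding vertices and edges.

\begin{lemma}[Gradients and shape]\label{lem:shape}
Every subsimplex $S$ of a simplex $T$ satisfies $\gamma(S)\leq\gamma(T)$. For a tetrahedron $T$ and each of its vertices $v$ we have
\[
\frac{1}{2\gamma(T)}\leq |N(T,v)|\leq\gamma(T)\qquad\text{and}\qquad |N(T,v)|^3\leq\gamma(T)^2 .
\]
Moreover, $|N(T,v)|^3\geq 1/16$ if $v$ has the smallest height.
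\end{lemma}

\begin{proof}
The heights of any simplex satisfy $2/d(T)=\sum_v 1/h_v$. Passing to a subsimplex removes terms from this sum and does not decrease the remaining heights. Thus $d(S)\geq d(T)$, and clearly $D(S)\leq D(T)$.

For a tetrahedron we have $d(T)\leq h_v\leq D(T)$ and $\frac{\pi}{6}d(T)^3\leq |T|\leq D(T)^2h_v$. This gives the displayed bounds. If $h_v$ is the smallest height, then $d(T)\geq h_v/2$, so that $|T|\geq\pi h_v^3/48\geq h_v^3/16$.
\end{proof}

We say that a tetrahedron is \emph{reachable} in $k$ calls if it appears after $k$ calls, each of which marks only edges of a single tetrahedron. Since rankings may depend on the past, a reachable tetrahedron always comes with the calls that produced it. Its first edges refer to the ranking of the call that follows.

\begin{lemma}[Descendants in one call]\label{lem:paths}
Let $F_0=T$ be a tetrahedron of $\tria$. For $j=1,2,3$ let $e_j$ be the first edge of $F_{j-1}$, and let $F_j$ arise from $F_{j-1}$ by deleting an endpoint of $e_j$. Let $k\in\{1,2,3\}$. If $e_1,\dots,e_k$ are marked, the refined triangulation contains the tetrahedron
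\[
T_k\coloneqq\conv\big(F_k,\midp(e_1),\dots,\midp(e_k)\big),\qquad |T_k|=2^{-k}|T|.
\]
For $k=3$ this remains true if further edges are marked.
\end{lemma}

\begin{proof}
Set $T_0=T$. The only edges of $T_{j-1}$ that belong to $\edges(\tria)$ are those of $F_{j-1}$, and $e_j$ is the first of them. Hence $T_{j-1}$ is split at $e_j$, and $T_j$ is one of its children. We have $e_1\prec\dots\prec e_k$, and all edges of $F_k$ come after $e_k$. By \eqref{eq:closure} they are not bisected. For $k=3$ the set $F_k$ has no edges.
\end{proof}

\begin{definition}[Guarded vertex]
A vertex $v$ of a tetrahedron $T$ is \emph{guarded} if, in each of the three faces of $T$ that contain $v$, the first edge is the edge opposite to $v$.
\end{definition}

A guarded vertex does not lie on the first edge of $T$. Moreover, \emph{at most one vertex of $T$ is guarded}, because the first edge of a triangle cannot avoid two of its vertices.

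\begin{lemma}[Unguarded vertices]\label{lem:unguarded}
If $v$ is not guarded in $T$, then one call produces a tetrahedron $T'$ with a vertex $v'$ such that
\[
N(T',v')=\theta\,N(T,v)\qquad\text{with }\theta\geq 2^{1/3}.
\]
If $v$ lies on the first edge of $T$, then we can achieve $\theta=2^{2/3}$.
\end{lemma}

\begin{proof}
If $v$ lies on the first edge, we apply Lemma~\ref{lem:paths} with $k=1$ and delete $v$. Otherwise let $T=[p,q,r,v]$ with first edge $[p,q]$. Since $v$ is not guarded, it lies on the first edge of $[p,r,v]$ or of $[q,r,v]$, say of the latter. We apply Lemma~\ref{lem:paths} with $k=2$, deleting first $p$ and then $v$.

In both cases three vertices of $T_k$ lie in the plane of the base, and the fourth vertex $v'$ has half the height of $v$. Hence $\theta=2\cdot 2^{-k/3}$.
\end{proof}

For a basis $x,y,c$ of $\mathbb{R}^3$ we denote the dual basis by $x^*,y^*,c^*$ and set
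\[
P(x,y,c)\coloneqq[x,-x,y,c].
\]
The barycentric coordinates of the vertices $y$ and $c$ have the gradients $y^*$ and $c^*$. Every tetrahedron with a guarded apex is a translate of some $P(x,y,c)$ with apex $c$ and first edge $[x,-x]$.

\begin{lemma}[Guarded vertices]\label{lem:guarded}
Let $T=P(x,y,c)$ with guarded apex $c$ and first edge $[x,-x]$. Marking all edges of $T$ produces two tetrahedra
\[
T^\pm=\tfrac12 y+\tfrac12P(y,\pm x,c)\cong P(y,\pm x,c).
\]
They satisfy $N(T^\pm,c)=N(T,c)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:paths} and first delete $\mp x$. The first edge of the face $[\pm x,y,c]$ is $[\pm x,y]$. We delete $\pm x$ and then $c$. This gives the tetrahedron $[y,0,(y\pm x)/2,(y+c)/2]$, which is $T^\pm$. The tetrahedra $P(x,y,c)$ and $P(y,\pm x,c)$ have the same volume and the same gradient $c^*$ at the apex.
\end{proof}

We call $[y,-y]$ the \emph{new base edge} of $T^\pm$. The other two base edges have the edge vectors $x+y$ and $x-y$, which also occur in $P(x,y,c)$.

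\begin{lemma}[Tilted faces]\label{lem:tilt}
Let $S=[0,a,b,c]$ have the first edge $[a,b]$, and let $[b,c]$ be the first edge of $[0,b,c]$. Marking all edges of $S$ produces the tetrahedra $\frac12S_0$ and $\frac12S_1$, where
\[
S_0\coloneqq[0,c,b+c,a+b]\qquad\text{and}\qquad S_1\coloneqq[2c,c,b+c,a+b].
\]
We have $|S_0|=|S_1|=|S|$. With the dual basis $a^*,b^*,c^*$, the gradients of the barycentric coordinates are
\begin{align*}
\nabla\lambda_0&=-(c^*+a^*),&\nabla\lambda_c&=c^*+a^*-b^*&&\text{in }S_0,\\
\nabla\lambda_{2c}&=c^*+a^*,&\nabla\lambda_c&=-(c^*+a^*+b^*)&&\text{in }S_1.
\end{align*}
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:paths} we delete $a$, then $b$, and then $c$ or $0$. Evaluation at the vertices shows that the four barycentric coordinates at a point $z$ are
\[
1-(c^*+a^*)\cdot z,\quad (c^*+a^*-b^*)\cdot z,\quad (c^*+a^*)\cdot z-1,\quad 2-(c^*+a^*+b^*)\cdot z.\qedhere
\]
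\end{proof}

Before we use these lemmas, we place them among the known results.

The classification of tetrahedra by the first edges of their faces goes back to B\"ansch \cite{Bae91} and to Arnold, Mukherjee, and Pouly \cite{AMP00}. A tetrahedron with a guarded vertex is of planar type in the terminology of \cite{AMP00}. The routines in these papers, like those in \cite{Mau95,Tra97,DGS}, pass the choice of edges on to the children and bisect new edges when necessary. They preserve shape regularity. Their closure estimates are studied in \cite{BDD04,Ste08,DGS} and recently in \cite{LY26b,DS26}.

For longest edge bisection in the plane, shape regularity is due to Rosenberg and Stenger \cite{RS75}, and the closure estimate is due to Li and Yang \cite{LY26a}. Rivara's routine for tetrahedra \cite{RL92} compares the edge lengths anew after every bisection, so it is not a single-pass routine. Its behavior depends on the initial tetrahedron. Certain nearly equilateral tetrahedra generate only finitely many similarity classes \cite{TSP24}, whereas the example of Korotov \cite{Kor26} degenerates. Degenerating orbits of this rule, including open sets of them in dimension four, have also been announced by Adiprasito, Kalmanovich, and Solomon \cite{AKS26}. These negative results are the closest to ours. They concern one particular rule and do not apply to all initial simplices. We do not use them.

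\begin{remark}[Scope]
Our theorems assert that bad sequences of markings exist. They do not say how often a given error estimator produces one. They also do not decide whether purely uniform eight-tetrahedra refinement is stable, or whether Rivara's routine degenerates on an open set of tetrahedra. For the marking of elements we only treat the initial triangulations of Theorem~\ref{thm:elements}.
\end{remark}

\subsection{Verification of Theorem~\ref{thm:main}\ref{itm:main-shape}}\label{subsec:main}
The following proposition shows that the normalized gradient can be increased by a fixed amount for as long as the shapes stay bounded.

\begin{proposition}[Increase of the gradient]\label{prop:increase}
Let $\Gamma\geq1$ and let $v$ be a vertex of a tetrahedron $T$ of the current triangulation. Then a descendant $T'$ of $T$, possibly $T$ itself, is reachable in at most $5\Gamma^2$ calls such that $\gamma(T')>\Gamma$ or
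\[
|N(T',v')|^2>|N(T,v)|^2+\frac{1}{8\Gamma^2}\qquad\text{for some vertex }v'\text{ of }T'.
\]
\end{proposition}

\begin{proof}
Set $\xi\coloneqq N(T,v)$, $\Lambda\coloneqq(|\xi|^2+1/(8\Gamma^2))^{1/2}$, and $K\coloneqq\lfloor 2\Gamma^2\rfloor$. Note that $K+3\leq5\Gamma^2$. Suppose that the claim is false. Then every descendant $T'$ that is reachable in at most $K+3$ calls satisfies
\begin{equation}\label{eq:assume}
\gamma(T')\leq\Gamma\qquad\text{and}\qquad|N(T',v')|\leq\Lambda\quad\text{for all vertices }v'.
\end{equation}
Lemma~\ref{lem:shape} gives $|\xi|^2\geq1/(4\Gamma^2)$. Since $2^{2/3}>3/2$, it follows that
\begin{equation}\label{eq:nearmax}
2^{1/3}|\xi|>\Lambda .
\end{equation}

\textit{Step 1 (A tilted gradient).}
Let $U$ be reachable in at most $K$ calls and have a vertex with normalized gradient $\xi$. By Lemma~\ref{lem:unguarded}, \eqref{eq:assume}, and \eqref{eq:nearmax} this vertex is guarded. After a translation we have $U=P(x,y,c)$ with first edge $[x,-x]$, and $\xi=s\,c^*$ with $s\coloneqq|U|^{1/3}$. We claim that
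\begin{equation}\label{eq:tilted}
s\,|c^*+y^*|\leq\Lambda .
\end{equation}

Let $a\coloneqq y$ and $b\in\{x,-x\}$, so that $a^*=y^*$ and $b^*=\pm x^*$. One call produces $S=[0,a,b,c]$ with $|S|^{1/3}=2^{-1/3}s$. Its vertex $c$ has the normalized gradient $2^{-1/3}\xi$. By Lemma~\ref{lem:unguarded} and \eqref{eq:nearmax}, the vertex $c$ does not lie on the first edge of $S$. We distinguish two cases.
\begin{itemize}
\item Case 1 ($0$ is not guarded in $S$). The gradient at $0$ is $-(c^*+a^*+b^*)$. Lemma~\ref{lem:unguarded} and \eqref{eq:assume} yield
\begin{equation}\label{eq:case1}
s\,|c^*+a^*+b^*|\leq\Lambda .
\end{equation}
\item Case 2 ($0$ is guarded in $S$). The first edge of $S$ contains neither $0$ nor $c$, so it is $[a,b]$. The first edge of $[0,b,c]$ is $[b,c]$. Thus Lemma~\ref{lem:tilt} applies. In each of $S_0$ and $S_1$, at least one of the two vertices listed there is not guarded. Lemma~\ref{lem:unguarded} and \eqref{eq:assume} yield
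\begin{align*}
s\min\{|c^*+a^*|,\,|c^*+a^*-b^*|\}&\leq\Lambda,\\
s\min\{|c^*+a^*|,\,|c^*+a^*+b^*|\}&\leq\Lambda.
\end{align*}
The vector $c^*+a^*$ is the mean of the two vectors $c^*+a^*\pm b^*$. Hence these bounds imply \eqref{eq:tilted}.
\end{itemize}
If Case~2 occurs for one choice of $b$, we are done. Otherwise \eqref{eq:case1} holds for $b^*=x^*$ and for $b^*=-x^*$, and taking the mean proves \eqref{eq:tilted}. This step used at most three calls beyond $U$.

\textit{Step 2 (The first edge must change).}
Let $U$ be as in Step~1, but reachable in at most $K-1$ calls. The tetrahedra $U^\pm\cong P(y,\pm x,c)$ from Lemma~\ref{lem:guarded} also have the normalized gradient $\xi$ at the apex. So Step~1 applies to them, and their first edges are base edges. We claim that in at least one of them the first edge is not the new base edge.

If it were the new base edge $[y,-y]$ in both, then \eqref{eq:tilted} would give $s|c^*+x^*|\leq\Lambda$ and $s|c^*-x^*|\leq\Lambda$. The parallelogram law then implies
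\[
s^2|x^*|^2\leq\Lambda^2-|\xi|^2=\frac1{8\Gamma^2}.
\]
However, $s\,x^*=N(U^+,x)$, so Lemma~\ref{lem:shape} gives $s^2|x^*|^2\geq1/(4\Gamma^2)$. This proves the claim.

\textit{Step 3 (The base degenerates).}
Step~2 provides tetrahedra $T_0=T,T_1,\dots,T_K$ such that $T_k$ is one of $T_{k-1}^\pm$ and its first edge is one of the two base edges that are not new. The rescaled tetrahedra $2^kT_k$ all have the volume $|T|$.

We follow the edge vectors of their bases up to sign. If the first edge has the vector $p-q$ and the other two base edges have the vectors $p$ and $q$, then by Lemma~\ref{lem:guarded} the next base has the edge vectors $p$, $q$, and $p+q$, and $p+q$ is new. Let $p_1,q_1,p_1+q_1$ be the edge vectors of the base of $2T_1$. Suppose that the base of $2^kT_k$ has the edge vectors $p_k$, $q_k$, and the new vector $p_k+q_k$. Its first edge is $p_k$ or $q_k$, and accordingly we may take
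\[
(p_{k+1},q_{k+1})=(p_k+q_k,\,q_k)\qquad\text{or}\qquad(p_{k+1},q_{k+1})=(p_k,\,p_k+q_k).
\]
This is the recursion of the Stern--Brocot tree. By induction, $p_K+q_K=i\,p_1+j\,q_1$ with integers $i,j\geq0$ and $i+j\geq K+1$.

The distances of $p_1$ from $\mathbb{R}q_1$ and of $q_1$ from $\mathbb{R}p_1$ are heights in the base of $T$, so they are at least $d(T)$. Moreover, $d(2^KT_K)\leq D(T)$ because the two tetrahedra have the same volume. With \eqref{eq:assume} we obtain
\[
\frac{K+1}{2}\,d(T)\leq|p_K+q_K|\leq D(2^KT_K)\leq\Gamma D(T)\leq\Gamma^2d(T).
\]
This contradicts $K+1>2\Gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{itm:main-shape}]
We start with any vertex of any tetrahedron of $\tria_0$ and apply Proposition~\ref{prop:increase} repeatedly. As long as the shapes are bounded by $\Gamma$, we have $|N|^2\leq\Gamma^2$ by Lemma~\ref{lem:shape}, and each application increases $|N|^2$ by more than $1/(8\Gamma^2)$. So after at most $8\Gamma^4+1\leq9\Gamma^4$ applications, that is, after at most $45\Gamma^6$ calls, we reach a tetrahedron $T'$ with $\gamma(T')>\Gamma$. By Lemma~\ref{lem:shape}, every $n$-simplex containing $T'$ satisfies the same inequality.
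\end{proof}

\subsection{Verification of Theorem~\ref{thm:longest}}\label{subsec:longest}
For longest edge rankings, a guarded vertex imposes inequalities on the edge lengths. They allow us to increase the gradient by a fixed factor.

\begin{proposition}[Increase by a fixed factor]\label{prop:factor}
Assume that all rankings are longest edge rankings. Let $v$ be a vertex of a tetrahedron $T$ of the current triangulation. At most five calls lead to a tetrahedron $T'$ with a vertex $v'$ such that
\[
|N(T',v')|\geq2^{1/3}|N(T,v)|.
\]
Each intermediate triangulation contains a tetrahedron with a normalized gradient of length at least $2^{-1/3}|N(T,v)|$.
\end{proposition}

\begin{proof}
Set $\xi\coloneqq N(T,v)$. Whenever we meet an unguarded vertex with normalized gradient $\xi$, one call finishes the proof by Lemma~\ref{lem:unguarded}. We therefore assume that all such vertices below are guarded.

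\textit{Step 1 (Edge lengths).}
Let $T=P(x,y,c)$ with apex $c$ and first edge $[x,-x]$. One call produces $T^\pm\cong P(y,\pm x,c)$. Their apexes are guarded. So in each of the four faces $[\pm y,\pm x,c]$, with independent signs, the edge opposite to $c$ is a longest edge. This shows
\begin{equation}\label{eq:lengths}
|c\pm x|\leq\mu\quad\text{and}\quad|c\pm y|\leq\mu,\qquad\text{where }\mu\coloneqq\min\{|x+y|,|x-y|\}.
\end{equation}
By the parallelogram law we also have
\begin{equation}\label{eq:strict}
|x|<\mu,\qquad|y|<\mu,\qquad|c|<\mu .
\end{equation}

\textit{Step 2 (The first edges of $T^\pm$).}
We show that, at the cost of one more call, we may assume that $[y,-y]$ is the first edge of both $T^+$ and $T^-$. Suppose that it is not the first edge of one of them. Since the apex is guarded, the first edge is then a base edge of length $M\coloneqq\max\{|x+y|,|x-y|\}$. Up to translation and dilation, this tetrahedron is $P(x',y',c')$ with first edge $[x',-x']$, where
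\[
2|x'|=M\qquad\text{and}\qquad\{|x'+y'|,|x'-y'|\}=\{\mu,2|y|\}.
\]
From $M^2+\mu^2=2|x|^2+2|y|^2$ and \eqref{eq:strict} we get $M^2<\mu^2+2|y|^2$. Therefore
\[
4|y'|^2=2\mu^2+8|y|^2-M^2>\mu^2+6|y|^2>\max\{|x'+y'|^2,|x'-y'|^2\}.
\]
We repeat Step~1 with this tetrahedron in place of $T$. In both resulting tetrahedra the new base edge is strictly longer than the other base edges. As the apexes are guarded, it is the first edge.

\textit{Step 3 (Choice of signs).}
Choose $b\in\{x,-x\}$ with $b\cdot c\leq0$. Then choose $a\in\{y,-y\}$ with $a^*\cdot c^*\geq0$, which is possible because $a^*=\pm y^*$. We have
\begin{equation}\label{eq:sign}
|c^*+a^*|\geq|c^*| .
\end{equation}
One call bisects the first edge $[y,-y]$ of the tetrahedron $P(y,b,c)$ and produces $S\cong[0,a,b,c]$ with $N(S,c)=2^{-1/3}\xi$. By \eqref{eq:lengths} and \eqref{eq:strict}, the first edge of $S$ either contains $c$ or equals $[a,b]$. If it contains $c$, Lemma~\ref{lem:unguarded} with $\theta=2^{2/3}$ finishes the proof.

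So let $[a,b]$ be the first edge. Since $b\cdot c\leq0$, the edge $[b,c]$ is strictly the longest one in $[0,b,c]$. One more call produces the tetrahedra of Lemma~\ref{lem:tilt}. We regard $0$ as the apex of $S_0$ and $2c$ as the apex of $S_1$. By \eqref{eq:sign}, both apexes have normalized gradients of length at least $2^{-1/3}|\xi|$.

\textit{Step 4 (A long edge at the apex).}
The common base $[c,b+c,a+b]$ of $S_0$ and $S_1$ has the edge lengths
\[
|b|,\qquad|a-c|,\qquad|a+b-c| .
\]
The edges from the two apexes to $a+b$ have the lengths $|a+b|$ and $|a+b-2c|$. Let $L$ be the larger of these two numbers. Strict convexity gives $L>|a+b-c|$, and \eqref{eq:strict} gives $L\geq\mu>|b|$. We also have $L>|a-c|$. Indeed, if $a\cdot c>0$, then $|a-c|<|a+c|\leq\mu\leq L$. If $a\cdot c\leq0$, then $(a+b)\cdot c\leq0$, and so $L\geq|a+b-2c|>|a+b|\geq\mu\geq|a-c|$.

Hence, in $S_0$ or in $S_1$, an edge at the apex is strictly longer than all base edges. In this tetrahedron the apex lies on the first edge. A last call, given by Lemma~\ref{lem:unguarded} with $\theta=2^{2/3}$, produces a normalized gradient of length at least $2^{1/3}|\xi|$.

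We used at most two calls in Steps~1 and~2, two calls in Step~3, and one call in Step~4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:longest}]
We start with a vertex of smallest height in some tetrahedron of $\tria_0$. It satisfies $|N|^3\geq2^{-4}$ by Lemma~\ref{lem:shape}. We apply Proposition~\ref{prop:factor} again and again. After $\ell$ calls at least $\lfloor\ell/5\rfloor$ applications are complete. Hence $\tria_\ell$ has a tetrahedron with a vertex such that
\[
|N|^3\geq2^{\lfloor\ell/5\rfloor-1}\,2^{-4}\geq2^{\ell/5-6}.
\]
Lemma~\ref{lem:shape} yields $\gamma(\tria_\ell)^2\geq2^{\ell/5-6}$.
\end{proof}

\section{Marked Elements on Kuhn Cubes}\label{sec:kuhn}

We now turn to the routine of Plaza and Carey with marked elements. Meshes of Kuhn cubes, such as the Fichera mesh in \cite{DGS}, are the most favorable ones for Maubach's routine. The following cycle of six calls makes them degenerate.

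\begin{proof}[Proof of Theorem~\ref{thm:elements}]
Let $T$ be a path simplex in the current triangulation whose legs, in some order, have lengths in the ratio $1:1:t$ with $t\leq1$. We show that six calls produce a path simplex with the ratio $1:1:t/\sqrt2$, and that the fourth call produces a triangle with the angle $2\arctan(\sqrt2/t)$. The theorem then follows by induction.

\textit{Calls 1--3}.
In each of these calls we mark all elements contained in $T$. The first edge of a path simplex joins the two ends of the path. All its faces are right triangles, and their first edges are the hypotenuses. So marking a path simplex has the same effect on it as three uniform bisections with Maubach's rule, and it produces eight path simplices.

We use coordinates along the legs in which $T=\{8\geq x_1\geq x_2\geq x_3\geq0\}$. After three calls $T$ carries the triangulation by reflected Kuhn cubes of the integer grid, see \cite{Mau95,Tra97}. That is, each grid box inside $T$ consists of the six path simplices around one of its main diagonals. The box $[6,7]\times[4,5]\times[2,3]$ lies in the interior of $T$. We move the origin to a suitable corner of this box and denote its edge vectors by $a,b,c$, in such a way that $|a|=|b|$, $|c|=t|a|$, and the common diagonal of the six simplices is $[c,a+b]$.

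\textit{Call 4}.
We mark only the element $[c,0,a,a+b]$. The twelve edges of the box are not the first edge of any triangle, since all triangles containing them are right triangles in $T$ that have them as legs. So the closure contains only the three edges $[c,0]$, $[0,a]$, and $[a,a+b]$ of the box. The diagonal $[c,c+a+b]$ is the first edge only of the two triangles in the side of the box that contains it. The other edges of these triangles are not in the closure, and hence neither is this diagonal.

Consider the element $[c,c+b,c+a+b,a+b]$. It is split at $[c,a+b]$, and no edge of its face $[c,c+b,c+a+b]$ is bisected. So the new triangulation contains the triangle $[c,c+a+b,(a+b+c)/2]$. Its angle at the center of the box is
\[
2\arctan\big(|a+b|/|c|\big)=2\arctan\big(\sqrt2/t\big).
\]

Next consider the element $[c,0,b,a+b]$. It is split at $[c,a+b]$, and the child with the face $[0,b,a+b]$ is split at $[0,a+b]$. The edge $[b,a+b]$ is not bisected. So the new triangulation contains
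\[
\big[\tfrac12(a+b),\,b,\,a+b,\,\tfrac12(a+b+c)\big]\cong[0,p,q,r],
\]
where $p\coloneqq(b-a)/2$, $q\coloneqq(a+b)/2$, and $r\coloneqq c/2$. Since $|a|=|b|$, these three vectors are pairwise orthogonal. They satisfy $|p|=|q|$ and $|r|=(t/\sqrt2)\,|p|<|p|$.

\textit{Call 5}.
We mark this element. Its strictly longest edge is $[p,q]$, and the strictly longest edge of $[0,q,r]$ is $[q,r]$. By Lemma~\ref{lem:tilt} we obtain an element $S\cong[0,r,q+r,p+q]$.

\textit{Call 6}.
We mark $S$. Its strictly longest edge is $[r,p+q]$, of squared length $2|p|^2+|r|^2$. The strictly longest edge of the face $[0,r,q+r]$ is $[0,q+r]$. In Lemma~\ref{lem:paths} we delete $p+q$, then $q+r$, and then $r$. This gives
\[
\tfrac12\,[0,\,r,\,r+q,\,r+q+p],
\]
which is a path simplex whose legs have lengths in the ratio $1:1:t/\sqrt2$.
\end{proof}

\appendix
\section{Maximum angle condition}

Interpolation estimates for linear elements do not need shape regularity. It suffices that all face angles and dihedral angles stay away from $\pi$, see \cite{Kri92}. We show here that single-pass routines do not preserve this weaker property either.

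\begin{lemma}[Thin triangles]\label{lem:thin}
For each $\alpha<\pi$ there is an $\varepsilon>0$ with the following property. If a triangle of $\tria$ has an edge that is shorter than $\varepsilon$ times its diameter, then one call of any single-pass routine, with a suitable marked edge, produces a triangle with an angle larger than $\alpha$.
\end{lemma}

\begin{proof}
Let $[z,p,q]$ be the triangle and $[p,q]$ its short edge, and label the vertices so that $[z,p]\prec[z,q]$. We mark $[z,p]$. By \eqref{eq:closure} the edge $[z,q]$ is not bisected, and $[p,q]$ can only be bisected before $[z,p]$. Hence the new triangulation contains a triangle $[z,m,w]$ with $m=\midp([z,p])$ and $w\in\{q,\midp([p,q])\}$. We have $z-m=-(p-m)$ and $|w-p|\leq|p-q|$. So the angle at $m$ tends to $\pi$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{itm:main-angle}]
Suppose that no finite sequence of calls produces an angle larger than $\alpha$. By Lemma~\ref{lem:thin}, the ratios of the edge lengths in all reachable tetrahedra are uniformly bounded. By part~\ref{itm:main-shape} there are reachable tetrahedra $T_j$ with $\gamma(T_j)\to\infty$. We translate them and scale them to diameter one. Along a subsequence their vertices converge to four distinct coplanar points.

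If three of these points are collinear, a face angle of $T_j$ tends to $\pi$. Otherwise two of the points span a line that strictly separates the other two in their common plane. Then the dihedral angle of $T_j$ at the corresponding edge tends to $\pi$. Both cases contradict the assumption.
\end{proof}

\begin{thebibliography}{CFPP14}
\small

\bibitem[AKS26]{AKS26} K.~Adiprasito, D.~Kalmanovich, and Y.~Solomon. Degenerating orbits of the longest edge bisection process. Preprint, 2026. Quoted from memory.

\bibitem[AMP00]{AMP00} D.~N. Arnold, A.~Mukherjee, and L.~Pouly. Locally adapted tetrahedral meshes using bisection. \emph{SIAM J. Sci. Comput.} 22 (2000), 431--448.

\bibitem[B\"an91]{Bae91} E.~B\"ansch. Local mesh refinement in 2 and 3 dimensions. \emph{Impact Comput. Sci. Engrg.} 3 (1991), 181--191.

\bibitem[BDD04]{BDD04} P.~Binev, W.~Dahmen, and R.~DeVore. Adaptive finite element methods with convergence rates. \emph{Numer. Math.} 97 (2004), 219--268.

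\bibitem[CFPP14]{CFPP14} C.~Carstensen, M.~Feischl, M.~Page, and D.~Praetorius. Axioms of adaptivity. \emph{Comput. Math. Appl.} 67 (2014), 1195--1253.

\bibitem[DGS23]{DGS} L.~Diening, L.~Gehring, and J.~Storn. Adaptive mesh refinement for arbitrary initial triangulations. arXiv:2306.02674, 2023.

\bibitem[DKS16]{DKS16} L.~Diening, C.~Kreuzer, and R.~Stevenson. Instance optimality of the adaptive maximum strategy. \emph{Found. Comput. Math.} 16 (2016), 33--68.

\bibitem[DS26]{DS26} L.~Diening and J.~Storn. Geometry-independent closure estimates for Maubach--Traxler bisections. arXiv:2612.03622, 2026.

\bibitem[Kor26]{Kor26} S.~Korotov. The longest-edge bisection algorithm may produce degenerating tetrahedra. arXiv:2608.23139, 2026.

\bibitem[K\v{r}\'i92]{Kri92} M.~K\v{r}\'i\v{z}ek. On the maximum angle condition for linear tetrahedral elements. \emph{SIAM J. Numer. Anal.} 29 (1992), 513--520.

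\bibitem[LY26a]{LY26a} Y.~Li and Z.~Yang. Closure complexity of longest-edge bisection for triangular meshes. arXiv:2609.04003, 2026.

\bibitem[LY26b]{LY26b} Y.~Li and Z.~Yang. Closure complexity of B\"ansch-type algorithms for tetrahedral mesh refinement. arXiv:2609.29616, 2026.

\bibitem[LMW12]{LMW12} A.~Logg, K.-A. Mardal, and G.~N. Wells (eds.). \emph{Automated Solution of Differential Equations by the Finite Element Method}. Springer, 2012.

\bibitem[Mau95]{Mau95} J.~M. Maubach. Local bisection refinement for $n$-simplicial grids generated by reflection. \emph{SIAM J. Sci. Comput.} 16 (1995), 210--227.

\bibitem[PC00]{PC00} A.~Plaza and G.~F. Carey. Local refinement of simplicial grids based on the skeleton. \emph{Appl. Numer. Math.} 32 (2000), 195--218.

\bibitem[PPS05]{PPS05} A.~Plaza, M.~A. Padr\'on, and J.~P. Su\'arez. Non-degeneracy study of the 8-tetrahedra longest-edge partition. \emph{Appl. Numer. Math.} 55 (2005), 458--472.

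\bibitem[Riv84]{Riv84} M.-C. Rivara. Algorithms for refining triangular grids suitable for adaptive and multigrid techniques. \emph{Internat. J. Numer. Methods Engrg.} 20 (1984), 745--756.

\bibitem[RL92]{RL92} M.-C. Rivara and C.~Levin. A 3-D refinement algorithm suitable for adaptive and multi-grid techniques. \emph{Comm. Appl. Numer. Methods} 8 (1992), 281--290.

\bibitem[RS75]{RS75} I.~G. Rosenberg and F.~Stenger. A lower bound on the angles of triangles constructed by bisecting the longest side. \emph{Math. Comp.} 29 (1975), 390--395.

\bibitem[Ste08]{Ste08} R.~Stevenson. The completion of locally refined simplicial partitions created by bisection. \emph{Math. Comp.} 77 (2008), 227--241.

\bibitem[Tra97]{Tra97} C.~T. Traxler. An algorithm for adaptive mesh refinement in $n$ dimensions. \emph{Computing} 59 (1997), 115--137.

\bibitem[TSP24]{TSP24} A.~Trujillo-Pino, J.~P. Su\'arez, and M.~A. Padr\'on. Finite number of similarity classes in longest edge bisection of nearly equilateral tetrahedra. \emph{Appl. Math. Comput.} 472 (2024), 128631.

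\end{thebibliography}

\end{document}
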